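\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Natural systems with integrals of any degree]
{Natural systems on the sphere with polynomial integrals of any minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ we construct a smooth natural Hamiltonian system with
nonconstant potential on the $2$-sphere whose polynomial integrals are generated
by the energy and one integral of degree $n$. The case $n=5$ solves a problem of
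Bolsinov, Matveev, Miranda and Tabachnikov.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and results.}
A Riemannian metric $g$ and a function $V$ on a connected manifold $S$ define a
\emph{natural system} on $T^*S$, with the Hamiltonian
\[
H=K+V,\qquad K=\tfrac12 g^{ij}p_ip_j .
\]
On a surface we also allow a \emph{magnetic field}, i.e., a $2$-form $B$ whose
pull-back is added to the canonical symplectic form. We then speak of the system
$(g,V,B)$. Smooth always means $C^\infty$, and all these data are smooth.

A \emph{polynomial integral} is a smooth real function on $T^*S$ which commutes
with $H$ and is a polynomial in momenta. Polynomials in $H$ are called
\emph{trivial} integrals. The \emph{minimal degree} of a system is the least
degree of a nontrivial polynomial integral.

Natural systems on the sphere with nonconstant potential and minimal degree $1$,
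$2$, $3$ or $4$ are classical. Bolsinov, Matveev, Miranda and Tabachnikov
\cite[Problem 3.5]{BMMT} asked for the next case:

\begin{itemize}
\item[\ ]{\it Construct a natural Hamiltonian system with a nonconstant potential
on $S^2$ that admits a nontrivial polynomial integral of degree $5$ and does not
admit any nontrivial integrals of smaller degrees.}
\end{itemize}

We solve this problem, with $5$ replaced by any $n\geq3$. The same construction
works with a magnetic field, on the projective plane, and on spheres of higher
dimension.

\subsection{Main theorems.}
The first theorem says that every rotationally symmetric system can be changed
near one pole so that its minimal degree becomes exactly $n$.

\begin{thm}\label{main1}
Let $S$ be $S^2$ or $\rr P^2$, let $(\hat g,\hat V,\hat B)$ be a system on $S$
invariant under the standard circle action, and let $O$ be a fixed point of the
action. For every $n\geq3$ and every neighbourhood $W$ of $O$ there exist a system
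$(g,V,B)$ on $S$, equal to $(\hat g,\hat V,\hat B)$ outside $W$, and a polynomial
integral $F$ of this system of degree $n$, such that
\begin{enumerate}
\item $dH$ and $dF$ are linearly independent almost everywhere;
\item every polynomial integral of degree $k$ is a linear combination of the
products $H^jF^l$ with $2j+nl\leq k$.
\end{enumerate}
Moreover, $B=0$ if $\hat B=0$, and $V=0$ if $\hat V=0$.
\end{thm}

Taking $\hat B=0$, a nonconstant $\hat V$ and a small $W$, we obtain the answer to
the problem.

\begin{corol}\label{cor}
For every $n\geq3$, both $S^2$ and $\rr P^2$ carry smooth natural systems with
nonconstant potential and minimal degree $n$.
\end{corol}

\begin{thm}\label{main2}
For all $d\geq3$ and $n\geq3$ the sphere $S^d$ carries a smooth natural system
with nonconstant potential which is Liouville integrable by polynomial integrals
of degree $\leq n$, but not by polynomial integrals of degree $<n$.
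\end{thm}

\noindent{\bf Remarks. 1.} Start with the spherical pendulum, normalised by
$\hat V(O)=0$, and take $n=5$. Outside $W$ our integral is
$F=p_\phi^5-\frac{10}{3}p_\phi^3H$, where $p_\phi$ is the angular momentum. Thus
$F$ extends over $W$ as a polynomial integral, although $p_\phi$ does not.

\smallskip\noindent{\bf 2.} With $\hat V=0$ and $\hat B\neq0$, Theorem \ref{main1}
gives magnetic geodesic flows on $S^2$ which are integrable on the whole phase
space and have any minimal degree $n\geq3$. New integrable examples with a
magnetic field are also asked for in \cite[\S3.1.1]{BMMT}.

\smallskip\noindent{\bf 3.} The systems are smooth but not real-analytic. The
potential is constant, and the magnetic field vanishes, on a disc inside $W$.

\subsection{Scheme of the construction.}
Fix $n\geq3$ and put
\begin{equation}\label{Phi}
b=\frac{n}{n-2},\qquad P(t)=t^n-b\,t^{n-2},\qquad
\Phi(\Lambda,Q)=P(\Lambda)+\Lambda^{n-1}Q .
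\end{equation}
The constant $b$ is chosen so that $P'(\pm1)=0$. Both theorems are deduced from
the existence of the following \emph{cap}.

\begin{prop}\label{cap}
There exist a smooth metric on the closed disc $D$ and an integral $F_n$ of its
geodesic flow, homogeneous of degree $n$ in momenta, with the following
properties.

\smallskip\noindent{\bf(a)} A collar of $\partial D$ is a flat cylinder with the
metric $ds^2+d\phi^2$, $\phi\in\rr/2\pi\mathbb Z$, and there
\begin{equation}\label{Fcollar}
F_n=p_\phi^n-2b\,p_\phi^{n-2}K .
\end{equation}

\noindent{\bf(b)} Every polynomial integral of the geodesic flow on $D$ is a
polynomial in $K$ and $F_n$.
\end{prop}

Following Matveev and Shevchishin \cite{MS}, we regard the holomorphic
Birkhoff-Kolokoltsov codifferential of the integral as given. We choose
\begin{equation}\label{A}
A=z^{n-1}(z+1)\,(i\partial_z)^n .
\end{equation}
For large $z$ it resembles the $n$-th power of a rotation field, while its simple
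zero $z=-1$ will exclude integrals of smaller degree. In \cite{MS} the
compatibility of a metric with a given $3$-codifferential is decided by
prolongation and projection. We instead produce a compatible metric from a family
of holomorphic discs (\S\ref{discs}), and the polynomial $\Phi$ serves to
prescribe $A$.

The discs are obtained by perturbing those of a surface of revolution. The main
point is that the perturbation of the metric can be made to vanish to infinite
order along a parallel (Lemmas \ref{key} and \ref{fixed}). Beyond this parallel we
have exact rotational symmetry, and any symmetric potential may be added.

\subsection{Motivation and history.}
Integrals of degree $1$ and $2$ correspond to symmetries and to separation of
variables. The first systems on $S^2$ with integrals of degree $3$ and $4$ came
from the Goryachev-Chaplygin and Kovalevskaya tops, see \cite{BKF}. On closed
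surfaces of genus $\geq2$ there are no nontrivial polynomial integrals
\cite{Kol}. On the sphere the topology gives no bound on the degree, so it is
natural to ask which degrees occur.

The question is more restrictive for systems with a potential than for geodesic
flows. By the Maupertuis principle, an integral of $K+V$ provides integrals for
all the metrics $(h-V)g$, $h>\max V$, at once. These integrals have a common
codifferential. In \cite{MS} this observation leads to a program for finding
systems with cubic integrals by adding potentials to integrable geodesic flows.

\subsection{Previous results.}
Further smooth systems on $S^2$ with integrals of degree $3$ or $4$ were found,
among others, by Selivanova \cite{Se1,Se2}, Dullin and Matveev \cite{DM}, and
Valent \cite{Va1}. Integrals of high degree occur for potentials with
singularities \cite{BKM}, and for Zoll metrics of revolution \cite{Va2}, whose
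minimal degree is $1$.

The closest result concerns geodesic flows. Kiyohara \cite{Ki} constructed smooth
non-analytic Zoll metrics on $S^2$ with an irreducible integral of any degree
$n\geq3$, and Matveev \cite{Ma} proved that their minimal degree is $n$. These
systems have no potential. As far as we know, no smooth natural system with
nonconstant potential and minimal degree $\geq5$ was known on a closed surface.

The idea of recovering a metric from holomorphic discs, with boundaries on a
surface where a meromorphic $2$-form is real, belongs to LeBrun and Mason
\cite{LM1,LM2}, who used it for Zoll metrics. Lemma \ref{twistor} is a local
variant of their correspondence, and we prove it directly. For the related
description of fibrewise holomorphic integrals as holomorphic functions on a
twistor space, see \cite{BLP}.

\section{Complex calculus and holomorphic discs.}

\subsection{Homogeneous integrals.}\label{homog}
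Comparing degrees in the equation $\{H,G\}=0$, we see that the top homogeneous
part of a polynomial integral $G$ of $(g,V,B)$ is an integral of the geodesic flow
of $g$. For a geodesic flow, all homogeneous parts of $G$ are integrals.

If a polynomial integral of a geodesic flow vanishes over a nonempty open subset
of $S$, then it vanishes identically. Indeed, from each point near the closure of
this subset an open set of geodesics enters it. So the integral vanishes on the
whole fibre over that point, and the claim follows by connectedness.

\subsection{The codifferential of an integral.}\label{codiff}
On an oriented surface write $g=\lambda\,dz\,d\bar z$, and write covectors as
$p\,dz+\bar p\,d\bar z$, so that $K=2p\bar p/\lambda$. A real homogeneous
polynomial of degree $k\geq1$ has the form
\[
G=a\,p^k+\bar a\,\bar p^k+KG' ,
\]
where $G'=0$ if $k=1$. The tensor $A_G=a\,\partial_z^k$ does not depend on the
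holomorphic coordinate $z$. It is the \emph{Birkhoff-Kolokoltsov codifferential}
of $G$.

\begin{lem}[\cite{Bi,Kol}]\label{BK}
If $G$ is an integral of the geodesic flow, then $A_G$ is holomorphic. If
$A_G\equiv0$, then $G=KG'$, and $G'$ is again an integral.
\end{lem}

\begin{proof}
The coefficient of $p^{k+1}$ in $\{K,G\}$ is $\pm2a_{\bar z}/\lambda$. The second
statement is clear.
\end{proof}

By a \emph{coframe} on a surface $U$ we mean a complex $1$-form $\vartheta$ with
$\vartheta\wedge\bar\vartheta\neq0$ everywhere. It defines the metric
$g=4|\vartheta|^2$ and the complex structure in which $\vartheta$ has type
$(1,0)$. The unit covectors are
\begin{equation}\label{beta}
\zeta^{-1}\vartheta+\zeta\bar\vartheta,\qquad \zeta=e^{i\theta}.
\end{equation}
This identifies the unit cotangent bundle with $U\times S^1$, and \eqref{beta}
with its Liouville form. The restrictions of real homogeneous polynomials of
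degree $k$ are exactly the real-valued Laurent polynomials in $\zeta$ with
exponents $-k,-k+2,\dots,k$. If $c$ is the coefficient of $\zeta^{-k}$, then the
codifferential is $c\,\vartheta^{-k}$.

\subsection{Metrics with a prescribed codifferential.}\label{discs}
Let $\cA$ be the Banach algebra of complex functions of Sobolev class $W^{3,2}$ on
the circle $|\zeta|=1$ which are even in $\zeta$. We denote its norm by
$\|\cdot\|$ and note that $\cA\subset C^2$. We have $\cA=\cA_+\oplus\cA_-$, where
the summands are spanned by the nonnegative and by the negative powers of $\zeta$.
The elements of the subalgebra $\cA_+$ extend holomorphically to the unit disc.
Let $\Pi$ be the projection onto $\cA_-$. For a real function
$h=\sum h_j\zeta^j$ put
\[
\cS h=h_0+2\sum_{j>0}h_j\zeta^j ,\qquad\text{so that}\quad \Re\,\cS h=h .
\]

Equip $\cc\times\cc^*$ with the coordinates $(\Lambda,Q)$ and the form
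$\omega=i\,d\Lambda\wedge dQ/Q$. Fix $\eps>0$. A pair $X=(x,u)\in\cA^2$ represents
the loop
\begin{equation}\label{loop}
\Lambda=x/\zeta,\qquad Q=\eps e^{u}/\zeta .
\end{equation}
We call $X$ a \emph{disc} if $X\in\cA_+^2$.

\begin{lem}\label{twistor}
Let $\Sigma$ be a real surface and $\iota:\Sigma\to\cc\times\cc^*$ a smooth map
such that $\iota^*\omega$ is real. Let $X:U\to\cA_+^2$ be a smooth family of discs
parametrised by a surface $U$. Suppose that their loops have the form
$(\Lambda,Q)=\iota\circ\gamma$ with a $C^2$ map $\gamma:U\times S^1\to\Sigma$. Put
\[
z=\eps^{-1}x(0)e^{-u(0)},\qquad \vartheta=-i\eps e^{u(0)}dz,\qquad
\Omega=\gamma^*\iota^*\omega .
\]

\noindent{\bf(a)} We have $\Omega=d(\zeta^{-1}\vartheta+\zeta\bar\vartheta)$. In
particular,
\begin{equation}\label{theta}
\vartheta=\frac{i}{2\pi}\int_0^{2\pi}e^{i\theta}\,
\Omega(\partial_\theta,\cdot)\,d\theta .
\end{equation}

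\noindent{\bf(b)} If $\vartheta$ is a coframe, then $\gamma$ is constant along the
geodesic flow of $g=4|\vartheta|^2$.

\smallskip\noindent{\bf(c)} If in addition $\Phi\circ\iota$ is real, then
$\Phi(\Lambda,Q)$ is the restriction of a homogeneous integral of degree $n$, whose
codifferential is \eqref{A}.
\end{lem}

\begin{proof}
{\bf(a)} Let $Z=\Lambda/Q$, so that $\omega=d(-iQ\,dZ)$. Along each disc $Z$ is an
even holomorphic function with $Z(0)=z$. Hence $QZ_\zeta$ is even and has no pole,
and $\Theta=-i\int_0^\zeta QZ_\zeta\,d\zeta$ is odd and holomorphic. The form
\[
\beta=-iQ\,dZ-d\Theta
\]
has no $d\zeta$-component, and $d\beta=\Omega$ on $U\times S^1$. Its expansion is
\[
\beta=\zeta^{-1}\vartheta+\zeta\beta_1+\zeta^3\beta_3+\dots,
\]
where the $\beta_j$ are $1$-forms on $U$. On the unit circle
$\partial_\theta\beta=\Omega(\partial_\theta,\cdot)$ is real. Since $\beta$ has
zero mean in $\theta$, it is real as well. So $\beta_1=\bar\vartheta$, and the
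other $\beta_j$ vanish.

\smallskip\noindent{\bf(b)} By (a), the form $\Omega$ has rank $2$, and its kernel
is spanned by the geodesic vector field. As $\Omega$ is a pull-back under
$\gamma$, the map $\gamma$ has rank $2$ and $\ker d\gamma=\ker\Omega$.

\smallskip\noindent{\bf(c)} We have
$\Phi(\Lambda,Q)=\zeta^{-n}(x^n-b\zeta^2x^{n-2}+\eps x^{n-1}e^u)\in\zeta^{-n}\cA_+$.
Being real on the circle, this is a Laurent polynomial with exponents
$-n,-n+2,\dots,n$. It is an integral by (b). The function $z$ is a local
holomorphic coordinate, because $dz$ is a nonvanishing multiple of $\vartheta$.
The coefficient of $\zeta^{-n}$ equals $(\eps e^{u(0)})^nz^{n-1}(z+1)$, which
gives \eqref{A}.
\end{proof}

\subsection{A rotationally symmetric model.}\label{model}
From now on
\begin{equation}\label{Sigma}
m(t)=(1-t^2)^{-1/4},\qquad
\Sigma=\big\{(t,\ \eps e^{-m(t)+i\psi}) : -1<t<1,\ \psi\in\rr/2\pi\mathbb Z\big\}.
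\end{equation}
The form $\omega|_\Sigma=d\psi\wedge dt$ is real. Let $U$ be the open unit disc
with the coordinate $w=\rho e^{i\phi}$, and put $\delta=1-\rho^2$. Define the discs
$X_w=(x_w,u_w)$ by
\[
t_w=\Re(w/\zeta),\qquad x_w=\zeta t_w=\tfrac12(w+\bar w\zeta^2),\qquad
u_w=-\cS\big(m(t_w)\big).
\]
Their loops lie on $\Sigma$. We have $u_w(0)=-M$, where
\[
M=\frac1{2\pi}\int_0^{2\pi}(1-\rho^2\cos^2\theta)^{-1/4}d\theta
={}_2F_1\big(\tfrac14,\tfrac12;1;\rho^2\big).
\]
Apply Lemma \ref{twistor}(a) with $\iota$ the inclusion. With $\sigma=\log\rho+M$,
the resulting form and metric are
\begin{equation}\label{theta0}
\vartheta_0=-\tfrac i2(dw+w\,dM)=\tfrac w2(d\phi-i\,d\sigma),\qquad
g_0=\rho^2(d\sigma^2+d\phi^2).
\end{equation}
Since $M$ is smooth in $w$ and increases with $\rho$, the form $\vartheta_0$ is a
coframe on $U$.

This metric extends beyond the circle $\rho=1$. Indeed, Gauss's connection formula
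for the hypergeometric function gives $M=M_0(\delta)+\delta^{1/4}M_1(\delta)$,
where $M_0,M_1$ are analytic near $0$ and
\[
M_1(0)=\frac{\Gamma(-1/4)}{\Gamma(1/4)\Gamma(1/2)}\neq0 .
\]
Put $\tau=\delta^{1/4}$. Then $\rho=\sqrt{1-\tau^4}$ and $\sigma$ are analytic in
$\tau$ near $0$, and $d\sigma/d\tau\neq0$ there. For a small $\tau_0>0$ we use
$(\tau,\phi)$, $|\tau|\leq\tau_0$, as a chart, and thereby attach to $U$ the
annulus $-\tau_0\leq\tau\leq0$. The result is a closed disc $D_0$. On it $w$ is a
smooth function, $\vartheta_0$ is a smooth coframe, and $g_0$ is rotationally
symmetric. Evaluating \eqref{beta} on $\partial_\phi$, we find on the unit
cotangent bundle of $g_0$
\begin{equation}\label{pphi}
p_\phi=t_w .
\end{equation}

\section{Construction of the cap.}

In this section $\eps$ is sufficiently small. The constants $c,C,C_N,\dots$ and
the exponents $N,N_k$ depend neither on $\eps$ nor on $w$.

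\subsection{A normal form for $\Phi$.}
The polynomial $\Phi$ is not real on $\Sigma$. We correct this by a symplectic
map. For $I\in\cc$ put
\[
\ang I=1+|I|,\qquad \nu=\nu(I)=|1-I^2|/\ang I^2\leq1 .
\]

\begin{lem}\label{normal}
For some $c>0$ there are holomorphic functions $f_1,f_2$ on
\[
\cU=\{(I,q)\in\cc^2 : |q|<c\,\nu^2\ang I\},
\]
respectively odd and even under $(I,q)\mapsto(-I,-q)$, such that the map
$\Psi(I,q)=(I+f_1,\ qe^{f_2})$ satisfies
\[
\Phi\circ\Psi=P(I),\qquad \Psi^*\omega=i\,dI\wedge dq/q .
\]
Moreover, for all $j,l\geq0$,
\begin{equation}\label{fest}
\ang I^{j-1}\big|\partial_I^j(q\partial_q)^lf_1\big|
+\ang I^{j}\big|\partial_I^j(q\partial_q)^lf_2\big|
\leq C_{jl}\,\frac{|q|}{\nu^{j+2}\ang I}.
\end{equation}
\end{lem}

\begin{proof}
The equation $\Phi(Iy,Q)=P(I)$ follows from
\begin{equation}\label{E}
E(I,y)=IQ,\qquad\text{where}\quad
E=y^{1-n}\big(I^2(1-y^n)-b(1-y^{n-2})\big).
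\end{equation}
For $|y-1|\leq\frac12$ we have $|E-n(1-I^2)(y-1)|\leq C\ang I^2|y-1|^2$. Let $c_1$
be small and $|Q|<c_1\nu^2\ang I$. On the circle $|y-1|=c_1\nu$ the linear term
has modulus $nc_1\nu^2\ang I^2$, whereas the remainder and $IQ$ are each less than
$c_1\nu^2\ang I^2$ in modulus. By Rouch\'e's theorem, \eqref{E} has a unique root
$y(I,Q)$ inside this circle, and the root is simple. It is therefore holomorphic
and even in $(I,Q)$, and $y(I,0)=1$. The Schwarz lemma gives
$|y-1|\leq|Q|/(\nu\ang I)$. Thus the odd function $\ell=Iy$ satisfies
\[
\Phi(\ell,Q)=P(I),\qquad |\ell-I|\leq|Q|/\nu .
\]

On the disc with centre $I$ and radius $\nu\ang I/10$, each of the quantities
$\nu$ and $\ang I$ differs from its central value by a factor at most $2$. Hence
Cauchy's inequality gives
\[
|\ell_I-1|\leq\frac{20|Q|}{\nu^2\ang I}
\qquad\text{for}\quad |Q|<\tfrac18c_1\nu^2\ang I .
\]
The even function $\kappa(I,Q)=\int_0^Q(\ell_I(I,Q')-1)\,dQ'/Q'$ obeys the same
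bound. For $q=Qe^{\kappa}$ we obtain
\[
dI\wedge dq/q=\ell_I\,dI\wedge dQ/Q=d\ell\wedge dQ/Q .
\]

Now let $c$ be small and $(I,q)\in\cU$. By Rouch\'e's theorem again, the equation
$Q=qe^{-\kappa(I,Q)}$ has a unique root with $|Q|<2c\nu^2\ang I$. This root is
holomorphic and odd in $(I,q)$, and $|Q|\leq2|q|$. The functions $f_1=\ell(I,Q)-I$
and $f_2=-\kappa(I,Q)$ satisfy the required identities, and also \eqref{fest} for
$j=l=0$. After one more decrease of $c$, the other cases of \eqref{fest} follow
from Cauchy's inequalities, in $I$ on the discs used above and in $\log q$ on
discs of radius $1$.
\end{proof}

The function $e^{-m(t)}$ decays faster than any power of $1-t^2$. Hence
$\Sigma\subset\cU$ for small $\eps$. Moreover, by \eqref{fest},
\begin{equation}\label{fSigma}
\big|\partial_t^j\partial_\psi^l(f_1|_\Sigma)\big|+
\big|\partial_t^j\partial_\psi^l(f_2|_\Sigma)\big|\leq C_{jl}\,\eps
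\qquad (j,l\geq0).
\end{equation}
For $\iota=\Psi|_\Sigma$, both $\iota^*\omega=d\psi\wedge dt$ and
$\Phi\circ\iota=P(t)$ are real. To use Lemma \ref{twistor}, we need loops on
$\Sigma$ which $\Psi$ sends to discs.

\subsection{The main estimate.}
In the representation \eqref{loop} the map $\Psi$ reads $X\mapsto X+f(\zeta,X)$,
where
\[
f(\zeta,x,u)=\big(\zeta f_1(x/\zeta,\eps e^u/\zeta),\
f_2(x/\zeta,\eps e^u/\zeta)\big)
\]
is even in $\zeta$. Let $J_w$ be the Jacobi matrix of $f$ with respect to $(x,u)$,
evaluated at $X_w$. The map $\Psi$ is not defined on the whole disc $X_w$, which
for $w\neq0$ passes through $\Lambda=\pm1$. The next lemma shows that the
resulting error is extremely small as $\rho\to1$.

\begin{lem}\label{key}
Let $h$ be an entry of $f(\zeta,X_w)$ or of $J_w$. Then, for every $N$,
\[
\|h\|\leq C\eps,\qquad \|\Pi h\|\leq C_N\,\eps\,\delta^N .
\]
\end{lem}

\begin{proof}
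Denote by $(\Lambda_w,Q_w)$ the meromorphic extension of the loop of $X_w$ to
$|\zeta|\leq1$, and put
\[
\xi=e^{-2i\phi}\zeta^2,\qquad \alpha=\frac{1-\sqrt\delta}{1+\sqrt\delta},\qquad
r=|1-\alpha\xi| .
\]
Since $\rho^2=4\alpha/(1+\alpha)^2$, we have
\begin{equation}\label{factor}
1-\Lambda_w^2=\frac{(1-\alpha\xi)(1-\alpha/\xi)}{(1+\alpha)^2}.
\end{equation}
On the unit circle this gives $1-t_w^2=r^2/(1+\alpha)^2$, so
$-\Re u_w=m(t_w)\geq r^{-1/2}$. In the disc $-\Re u_w$ is harmonic and $r^{-1/2}$
is subharmonic. Therefore
\begin{equation}\label{decay}
|e^{u_w}|\leq\exp(-r^{-1/2})\qquad\text{for all }|\zeta|\leq1 .
\end{equation}

\emph{The first inequality.} We claim that
$|\partial_\theta^ku_w|\leq C_kr^{-N_k}$ on the unit circle. Fix $\theta_0$ and let
$r_0$ be the value of $r$ there. On the arc $|\theta-\theta_0|\leq r_0/4$ we have
$r\geq r_0/2$. Let $\chi$ be a cut-off function supported in this arc and equal to
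$1$ on its middle half, with $|\chi^{(j)}|\leq C_jr_0^{-j}$. The $C^{k+1}$-norm of
$\chi\,m(t_w)$ is at most $C_kr_0^{-N_k}$. Since $\cS$ is bounded on $W^{k+1,2}$,
a bound of the same form holds for the $C^k$-norm of $\cS(\chi\,m(t_w))$. By the
Schwarz integral formula, the $k$-th derivative of $\cS((1-\chi)m(t_w))$ at
$\theta_0$ is at most
\[
C_kr_0^{-k-1}\int_0^{2\pi} m(t_w)\,d\theta
\leq C_kr_0^{-k-1}\int_0^{2\pi}|\sin\theta|^{-1/2}d\theta .
\]
This proves the claim. On the circle $\nu\geq r^2/16$. So \eqref{fest},
\eqref{decay} and the chain rule give
$|\partial_\theta^kh|\leq C\eps\, r^{-N}\exp(-r^{-1/2})$ for $k\leq3$ and some $N$.
Hence $\|h\|\leq C\eps$.

\smallskip
\emph{The second inequality.} If $\alpha\leq\frac12$, then $\delta\geq\frac19$, and
it follows from the first one. Let $\alpha>\frac12$. Then
$C^{-1}\leq|\zeta|\ang{\Lambda_w}\leq C$ for $0<|\zeta|\leq1$, and \eqref{factor}
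yields $\nu(\Lambda_w)\geq C^{-1}r|\xi-\alpha|$. Outside the disc
\[
\Delta=\{\xi : |\xi-\alpha|<(1-\alpha)/2\}
\]
we have $r\leq1-\alpha^2+|\xi-\alpha|\leq5|\xi-\alpha|$, so that
$\nu(\Lambda_w)\geq C^{-1}r^2$. By \eqref{decay}, for $0<|\xi|\leq1$,
$\xi\notin\Delta$ and small $\eps$,
\[
\frac{|Q_w|}{\nu(\Lambda_w)^2\ang{\Lambda_w}}
\leq C\eps\,r^{-4}\exp(-r^{-1/2})<c .
\]
Thus this part of the disc lies in $\cU$. Consequently $h$, as a function of
$\xi$, extends to it holomorphically, and by \eqref{fest}
\[
|h|\leq C\eps\,r^{-6}\exp(-r^{-1/2}).
\]
In particular, the singularity at $\xi=0$ is removable.

On $\partial\Delta$ we have $r\leq\frac52(1-\alpha)\leq5\sqrt\delta$, hence
$|h|\leq C_N\eps\delta^N$ for every $N$. By Cauchy's theorem, the coefficient of
$\xi^{-j}$, $j\geq1$, in the Fourier series of $h$ has modulus
\[
\Big|\frac1{2\pi i}\oint_{\partial\Delta}h\,\xi^{j-1}d\xi\Big|
\leq C_N\,\eps\,\delta^N\Big(\frac{1+\alpha}2\Big)^{j-1}.
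\]
Summing with the weights $j^3$ and using $1-\alpha\geq\sqrt\delta$, we obtain
$\|\Pi h\|\leq C_N\eps\delta^{N-2}$. As $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Existence of the discs.}
For $\eta=(\eta_1,\eta_2)\in\cA_-^2$ define $Y(w,\eta)=(x,u)$ by
\begin{equation}\label{Y}
t=t_w+2\Re(\eta_1/\zeta),\qquad x=\zeta t,\qquad
u=-\cS\big(m(t)\big)+\eta_2-\bar\eta_2 .
\end{equation}
We consider $Y$ on the domain $\|\eta\|<c_0\delta$, with $c_0$ so small that
$1-t^2\geq\delta/2$. The loop of $Y$ lies on $\Sigma$ and has there the
coordinates $t$ and $\psi=\Im u-\theta$. Since $x=x_w+\eta_1+\zeta^2\bar\eta_1$, we
have
\[
Y(w,0)=X_w,\qquad \Pi\, Y(w,\eta)=\eta .
\]
Hence $\Psi$ sends this loop to a disc if and only if
\begin{equation}\label{fix}
\eta=T(w,\eta),\qquad\text{where}\quad T(w,\eta)=-\Pi f\big(\zeta,Y(w,\eta)\big).
\end{equation}

We use the following terminology, in which all derivatives are taken over $\rr$.
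A smooth map is \emph{tame} if, for each $k\geq0$, its $k$-th derivative is
bounded by $C_k\delta^{-N_k}$ with some $N_k$. It is \emph{negligible} if its
$k$-th derivative is bounded by $C_{kN}\,\eps\,\delta^N$ for all $k,N\geq0$. The
product of a tame and a negligible map is negligible.

The maps $Y$ and $\eps^{-1}f(\zeta,Y)$ are tame in $(w,\eta)$. Indeed, composition
$v\mapsto h(v)$ with a smooth function $h$ is a smooth map in $W^{3,2}$, its $k$-th
derivative is multiplication by $h^{(k)}(v)$, and
\[
\|h(v)\|\leq C(1+\|v\|)^3\max_{j\leq3}\,\sup_\theta|h^{(j)}(v(\theta))| .
\]
We apply this first to $m$, using $1-t^2\geq\delta/2$, and then to $f_1|_\Sigma$
and $f_2|_\Sigma$, using \eqref{fSigma}.

\begin{lem}\label{fixed}
For small $\eps$, equation \eqref{fix} has a negligible solution
$\eta:U\to\cA_-^2$.
\end{lem}

\begin{proof}
Since $\Pi Y=\eta$, we can write
$\partial_\eta Y(w,0)\dot\eta=\dot\eta+R_w\dot\eta$, where $R_w$ takes values in
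$\cA_+^2$ and $\|R_w\|\leq C\delta^{-N_1}$. Because $\cA_+$ is an algebra,
\[
\partial_\eta T(w,0)\dot\eta=-\Pi(J_w\dot\eta)-\Pi\big((\Pi J_w)\,R_w\dot\eta\big).
\]
In the second term the large factor $R_w$ is multiplied by the small factor
$\Pi J_w$. Lemma \ref{key} therefore gives
\[
\|\partial_\eta T(w,0)\|\leq C\eps,\qquad
\|T(w,0)\|\leq C_N\eps\delta^N\quad\text{for all }N .
\]

Choose $N_2\geq1$ with $\|\partial_\eta^2T\|\leq C\eps\delta^{-N_2}$, and consider
the ball $\|\eta\|\leq\frac12c_0\delta^{N_2}$. If $\eps$ is small, then for all
$w\in U$ we have $\|\partial_\eta T\|\leq C\eps\leq\frac12$ on this ball, and
$\|T(w,0)\|$ is at most a quarter of its radius. So $T(w,\cdot)$ has a unique
fixed point $\eta(w)$ in the ball. It lies in the interior and satisfies
\begin{equation}\label{etasmall}
\|\eta(w)\|\leq2\|T(w,0)\|\leq C_N\eps\delta^N\quad\text{for all }N .
\end{equation}

By the implicit function theorem $\eta$ is smooth in $w$. Differentiate
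\eqref{fix} and use $\|(\mathrm{Id}-\partial_\eta T)^{-1}\|\leq2$ together with
the tameness of $\eps^{-1}T$. By induction on $k$ we get
$\|\eta^{(k)}\|\leq C_k\eps\delta^{-N_k'}$ with some $N'_k$.

On the disc of radius $s\leq\delta/4$ around $w$, the function $\delta$ differs
from its central value by a factor at most $2$. Taylor's formula gives the
interpolation inequality
\[
\|\eta^{(k)}(w)\|\leq C_k\big(s^{-k}\sup\|\eta\|+s\,\sup\|\eta^{(k+1)}\|\big),
\]
with the suprema taken over this disc. Take $s=\frac14\delta^{N+N'_{k+1}}$ and use
\eqref{etasmall} with a sufficiently large exponent. We obtain
$\|\eta^{(k)}\|\leq C_{kN}\eps\delta^N$.
\end{proof}

\subsection{Proof of Proposition \ref{cap}.}
{\bf(a)} Let $\gamma=(t,\psi):U\times S^1\to\Sigma$ be the family of loops
$Y(w,\eta(w))$, and let $X=Y+f(\zeta,Y)$ be the corresponding discs. Apply Lemma
\ref{twistor} with $\iota=\Psi|_\Sigma$. The form $\vartheta$ is given by
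\eqref{theta} with $\Omega=d\psi\wedge dt$. The form $\vartheta_0$ is given by the
same formula for the loops $X_w$. Since $Y$ is tame and $\eta$ is negligible, the
difference $Y(w,\eta(w))-X_w$ is negligible. Hence so are
\[
\vartheta-\vartheta_0,\qquad t-t_w,\qquad P(t)-P(t_w).
\]

Recall that $w$ is a smooth function of $(\tau,\phi)$ and that $\delta=\tau^4$. So
these three differences vanish to infinite order at $\tau=0$, and extend smoothly
by zero to $D_0$. In particular, $\vartheta$ extends to a smooth form which is
$O(\eps)$-close to $\vartheta_0$ on the compact disc $D_0$. For small $\eps$ it is
a coframe. The metric $g=4|\vartheta|^2$ is then smooth on $D_0$ and equals $g_0$
for $\tau\leq0$.

The function $t$ is constant along the geodesic flow of $g$. Over $U$ this is
Lemma \ref{twistor}(b), and for $\tau\leq0$ we have $t=p_\phi$ by \eqref{pphi}. By
Lemma \ref{twistor}(c), the function $P(t)$ is the restriction of a homogeneous
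integral $F_n$ of degree $n$, whose coefficients are smooth on $D_0$. For
$\tau\leq0$ it is given by \eqref{Fcollar}.

Attach to $D_0$ a rotationally symmetric annulus which continues $g_0$ smoothly
and ends in a flat cylinder $ds^2+d\phi^2$. Extend $t$ by $p_\phi$, and $F_n$ by
\eqref{Fcollar}. The resulting disc $D$ satisfies (a).

\smallskip\noindent{\bf(b)} We first show that $A_{F_n}$ has a simple zero. Over
$U$ it is given by \eqref{A}, so it suffices to check that $z$ takes the value
$-1$. For the discs $X=(x,u)$ with $|w|\leq\frac12$ we have
\[
\eps e^{u(0)}(z+1)=x(0)+\eps e^{u(0)}=\tfrac12w+O(\eps).
\]
For small $\eps$ this function has winding number $1$ along $|w|=\frac12$, and so
it has a zero. We now fix such an $\eps$.

Let $G$ be a homogeneous integral of degree $k\geq1$ on $D$. On the flat collar
expand $G=\sum G_je^{ij\phi}$. Then
\[
p_s\,\partial_sG_j=-ij\,p_\phi G_j .
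\]
For $j\neq0$ it follows that $G_j$ is divisible by every power of $p_s$, so
$G_j=0$. Also $\partial_sG_0=0$. Thus on the collar $G=G(p_s,p_\phi)$ has constant
coefficients.

By Poincar\'e recurrence in the double of $D$, almost every unit speed geodesic
entering $D$ leaves it again. Since $t$ is conserved, it leaves with the same
$p_\phi$, and hence with the opposite $p_s$. Therefore $G$ is even in $p_s$. So on
the collar $G-\mu\,p_\phi^k$ is divisible by $K$ for some \emph{real} constant
$\mu$.

Let $v$ be the codifferential of $p_\phi$ on the collar. There $A_G=\mu v^k$ and
$A_{F_n}=v^n$. Both tensors are holomorphic by Lemma \ref{BK}, so
\[
A_G^{\,n}=\mu^nA_{F_n}^{\,k}\qquad\text{on all of }D .
\]
If $\mu=0$, then $A_G\equiv0$. If $\mu\neq0$, we compare the orders of vanishing
at the simple zero of $A_{F_n}$ and see that $n$ divides $k$. In this case the
codifferential of $G-\mu F_n^{k/n}$ vanishes on the collar, and hence on $D$. By
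Lemma \ref{BK}, either $G$ or $G-\mu F_n^{k/n}$ is $K$ times an integral of
smaller degree. Integrals of degree $0$ are constant, so (b) follows by induction
on $k$. \qed

\section{Proof of Theorem \ref{main1}.}

Subtracting a constant, we may assume that $\hat V(O)=0$. Choose an invariant
closed disc $W'$ around $O$ in the interior of $W$. Using invariant cut-off
functions, change the system inside $W$ so that it remains invariant, $V$ and $B$
vanish near $W'$, and the metric near $\partial W'$ is a flat cylinder
$ds^2+d\phi^2$. Here $\partial_\phi$ generates the circle action, and $V,B$ are
obtained by multiplying $\hat V,\hat B$ by a cut-off function. Now replace $W'$ by
the cap $D$, with $V=0$ and $B=0$ on it. We obtain a smooth system $(g,V,B)$ on
$S$.

The $1$-form $B(\partial_\phi,\cdot)$ is closed, and hence exact, because
$H^1(S,\rr)=0$. By Noether's theorem, the system has over $S\setminus D$ an
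integral $L=p_\phi+h$, where $h$ is a function with
$dh=\pm B(\partial_\phi,\cdot)$. We normalise it by $h=0$ near $\partial D$.
Define
\[
F=\begin{cases}
F_n&\text{over }D,\\
L^n-2b\,L^{n-2}H&\text{over }S\setminus D .
\end{cases}
\]
By \eqref{Fcollar}, the two expressions agree near $\partial D$. So $F$ is a
smooth polynomial integral of degree $n$. We denote its top homogeneous part on
all of $S$ by $F_n$.

The codifferential of $F_n$, defined with any local orientation, is holomorphic
and not identically zero. Hence it has only isolated zeros. At any other point
$F_n$ is nonconstant on the unit circle of the fibre, so the Jacobian of $(K,F_n)$
with respect to the momenta is a nonzero polynomial. This polynomial is the top
part of the corresponding Jacobian of $(H,F)$, which proves (1).

Let $G$ be a polynomial integral of degree $k$. Its top part is an integral of the
geodesic flow of $g$. By Proposition \ref{cap}(b), over $D$ it equals
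$\sum_{2j+nl=k}c_{jl}K^jF_n^l$ with constant $c_{jl}$. By \S\ref{homog}, the same
equality holds over $S$. Therefore $G-\sum c_{jl}H^jF^l$ is an integral of degree
$<k$, and (2) follows by induction. \qed

\section{Higher dimensions and proof of Theorem \ref{main2}.}

Write $d=k+2$ and decompose
\[
S^d=(D\times S^k)\cup(S^1\times\mathbb B^{k+1}),
\]
where $\mathbb B^{k+1}$ is the closed ball. On the first piece take the product of
the cap and the unit round sphere, and put $V=0$. On the second piece take the
product of $d\phi^2$ and an $O(k+1)$-invariant metric on the ball which equals
$ds^2+g_{S^k}$ near the boundary. There let $V$ be a nonconstant invariant
function on the ball which vanishes near the boundary. The pieces glue to a smooth
natural system with the symmetry group $O(k+1)$.

Let $L_{ij}$ be the angular momenta of this action, and put
$C_l=\frac12\sum_{i<j\leq l}L_{ij}^2$ for $l=2,\dots,k+1$. These functions
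commute, and they are independent almost everywhere on $T^*S^k$. On the first
piece $H-C_{k+1}$ is the kinetic energy $K_D$ of the cap. Define $F=F_n$ on the
first piece, and
\[
F=p_\phi^n-2b\,p_\phi^{n-2}(H-C_{k+1})
\]
on the second. By \eqref{Fcollar}, this is a smooth $O(k+1)$-invariant integral of
degree $n$. So the $d$ functions $H,F,C_2,\dots,C_{k+1}$ commute. They are
independent almost everywhere. On the first piece this follows from the
independence of $K_D$ and $F_n$, and on the second from that of
$H,p_\phi,C_2,\dots,C_{k+1}$.

Now let $G$ be any polynomial integral of degree $<n$, considered over the first
piece. We use an argument for Killing tensors on products, cf.\ \cite{MN}. Let
$\mathcal X_1,\mathcal X_2$ be the geodesic vector fields of $D$ and $S^k$. They
commute and $\mathcal X_1G+\mathcal X_2G=0$, whence
\[
\mathcal X_2^{\,n}G=(-\mathcal X_1)^nG .
\]
In the momenta of $S^k$, all terms on the left have degree $\geq n$, and all terms
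on the right have degree $<n$. So both sides vanish. Then $G$ is a polynomial in
time along the orbits of $\mathcal X_2$. These orbits are periodic, so
$\mathcal X_2G=0$, and hence also $\mathcal X_1G=0$. By Proposition \ref{cap}(b),
the function $G$ is a polynomial in $K_D$ whose coefficients are functions on
$T^*S^k$.

Consequently, the Hamiltonian vector fields of all such $G$ lie in
$\rr\mathcal X_1\oplus T(T^*S^k)$. An isotropic subspace of this space has
dimension at most $1+k=d-1$. So any $d$ commuting integrals of degree $<n$ are
dependent at every point over the first piece. \qed

\section{Conclusion}

Smooth natural systems on the $2$-sphere with nonconstant potential realise every
minimal degree. The Birkhoff-Kolokoltsov codifferential played two roles in the
proof. It was prescribed in advance, and a compatible metric was built for it.
Its simple zero then determined the whole algebra of polynomial integrals, with no
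genericity assumption on the metric, the potential or the magnetic field outside
the cap.

Our construction uses functions vanishing to infinite order, and it requires the
potential to be constant on the cap. We do not know whether minimal degree $5$ can
occur on $S^2$ if $dV\neq0$ on a dense set, and in particular for a real-analytic
system with nonconstant potential.

\end{document}
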